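\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\prob}[1]{\mathbf{P}\!\left[#1\right]}
\newcommand{\expect}[1]{\mathbb{E}\!\left[#1\right]}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Bin}{Bin}

\title{The optimal budget for minimum degree at the hitting time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

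\maketitle

\begin{abstract}
\setlength{\parskip}{\medskipamount}
\setlength{\parindent}{0pt}
\noindent
In a model of Frieze, Krivelevich and Michaeli, the edges of $K_n$ are offered in random order to a player, Builder, who buys or discards each one on the spot. She wants a graph of minimum degree at least $k$ at the moment $\tau_k$ when the offered edges first form such a graph. Katsamaktsis and Letzter proved that for $k\ge2$ she can achieve this with high probability by buying $(k/2+2^{-k}+o(1))n$ edges, and asked for the least budget that gives a prescribed probability of success.

We answer their question for every $k\ge1$. The optimal budget for success with high probability is $(b_k+o(1))n$, where
\[
b_k=\frac k2+\frac1{4\e}\sum_{i\ge1}\frac{i(i+1)}{(k+i)!}\le \frac k2+\frac1{2(k+1)!}.
\]
For every budget $\beta n$ we determine the limit of the best success probability, and show that strategies described by $k$ switching times are asymptotically optimal. For $k\ge2$ the answers do not change if Builder's graph is required to be $k$-connected.
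\end{abstract}

\section{Introduction}

List the $N=\binom n2$ edges of the complete graph on $V=[n]$ in a uniformly random order $e_1,\dots,e_N$, and write $\G_{n,m}$ for the graph formed by the first $m$ of them. The sequence $(\G_{n,m})_{m=0}^N$ is the \emph{random graph process} of Erd\H{o}s and R\'enyi~\cite{er60}. The \emph{hitting time} of an increasing graph property is the first $m$ for which $\G_{n,m}$ has the property, and we write $\tau_k$ for the hitting time of having minimum degree at least $k$. Many global properties appear as soon as the degrees allow it. For instance, Bollob\'as~\cite{bollobas} and Ajtai, Koml\'os and Szemer\'edi~\cite{aks} proved that with high probability\footnote{That is, with probability tending to $1$ as $n\to\infty$.} the process becomes Hamiltonian exactly at step $\tau_2$.

By step $\tau_k$ the process has about $\frac12n\log n$ edges, whereas $O(n)$ edges are enough to witness such properties. Frieze, Krivelevich and Michaeli~\cite{budget} asked whether a sparse witness can be selected online. In their model a player, Builder, is offered $e_1,e_2,\dots$ in turn, and has to buy or permanently discard each edge before the next one is shown. We write $B_i$ for the graph on $V$ of the edges she has bought among $e_1,\dots,e_i$. A \emph{$(\tau_k,b)$-strategy} is a rule, possibly randomised, for making these decisions up to step $\tau_k$ while buying at most $b$ edges. It is shown in~\cite{budget} that a $(\tau_2,O(n))$-strategy can produce a Hamiltonian graph with high probability. If the deadline is relaxed to $(\frac12+\eps)n\log n$, then almost nothing needs to be wasted: Anastos~\cite{anastos} obtained a Hamilton cycle with $(1+o(1))n$ edges, and Lichev~\cite{lichev} obtained a $k$-connected graph, for $k\ge2$, with $(k/2+o(1))n$ edges.

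We are concerned with the cost of minimum degree $k$ at the hitting time itself. Buying the first $k$ edges at every vertex gives the nearest neighbour graph studied by Cooper and Frieze~\cite{cf}, which has $(o_k+o(1))n$ edges for an explicit constant $o_k$; the first three values are $3/4$, $11/8$ and $63/32$. It was conjectured in~\cite{budget} that every strategy with budget $(o_k-\eps)n$ fails with high probability. Katsamaktsis and Letzter~\cite{kl} refuted this. Their main theorem, which to our knowledge is the best previous bound, states that for $k\ge2$ a budget of $(k/2+2^{-k}+o(1))n$ suffices with high probability. For $k=1$ they showed that a budget of $(1/2+\eps)n$ gives a success probability bounded away from $0$, and that a budget of $(3/4-\eps)n$ forces failure with probability at least $\eps^3/100$. They left open the problem of finding the optimal budget for a given probability of success, both for $k=1$ and for $k\ge2$.

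We solve this problem for all $k$. The first theorem deals with success with high probability. Let
\[
b_k=\frac k2+\frac1{4\e}\sum_{i\ge1}\frac{i(i+1)}{(k+i)!}.
\]

\begin{theorem}\label{thm:whp}
Let $k\ge1$. There is a $(\tau_k,b_kn)$-strategy for which $\delta(B_{\tau_k})\ge k$ with high probability. For constant $\eps>0$, every $(\tau_k,(b_k-\eps)n)$-strategy achieves $\delta(B_{\tau_k})\ge k$ with probability at most $\e^{-2\eps}+o(1)$.
\end{theorem}

We have $b_1=\frac34$, $b_2=\frac54-\frac1{2\e}\approx1.066$ and $b_3=\frac94-\frac2{\e}\approx1.514$; the bounds of~\cite{kl} for $k=2,3$ are $1.25$ and $1.625$. Passing from $k$ to $k+1$ divides each term of the series by at least $k+2$, so $b_k-k/2\le 1/(2(k+1)!)$. Thus the true overhead is factorially small, rather than exponentially small.

To describe what happens below $b_kn$ we need a system of differential equations. A \emph{control} is a measurable function $a=(a_0,\dots,a_k)$ from $[0,\infty)$ to $[0,1]^{k+1}$. Its \emph{trajectory} is the solution $q=(q_1,\dots,q_{k+1})$, with $q(0)=0$, of
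\begin{equation}\label{eq:ode}
q_1'=x_0\sum_{j=0}^k a_jx_j,\qquad\qquad q_{j+1}'=a_jx_0x_j\quad(1\le j\le k),
\end{equation}
where $x_0=1-q_1$, $x_j=q_j-q_{j+1}$ for $1\le j<k$, and $x_k=q_k$. Informally, at step $tn/2$ Builder buys with probability $a_j(t)$ an edge joining an isolated vertex to a vertex of degree $j$ (at least $k$, if $j=k$). Then $x_j$ is the proportion of vertices of that degree, and $q_{k+1}$ measures the degrees in excess of $k$.

A \emph{threshold vector} is a real vector $\tb=(t_1,\dots,t_k)$ with $0\le t_1\le\dots\le t_k$. We set $t_0=0$ and identify $\tb$ with the control in which $a_j(t)=1$ for $t\ge t_j$ and $a_j(t)=0$ for $t<t_j$. In terms of its trajectory, the \emph{loss} and the \emph{waste} of $\tb$ are
\[
L(\tb)=t_k+\log x_0(t_k),\qquad\qquad W(\tb)=\lim_{t\to\infty}q_{k+1}(t).
\]
Let $p_k(\beta)=0$ for $\beta\le k/2$, and for $\beta>k/2$ let
\[
p_k(\beta)=\sup\left\{\e^{-L(\tb)}:\ \tb\text{ is a threshold vector with }W(\tb)\le2\beta-k\right\}.
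\]

\begin{theorem}\label{thm:tradeoff}
Let $k\ge1$ and let $\beta>0$ be constant. The maximum of $\prob{\delta(B_{\tau_k})\ge k}$ over all $(\tau_k,\beta n)$-strategies tends to $p_k(\beta)$ as $n\to\infty$.
\end{theorem}

The function $p_k$ is continuous, and lies strictly between $0$ and $1$ precisely when $k/2<\beta<b_k$. For $k=1$ it has a closed form. In that case our strategy is the one already used in~\cite[Algorithm 2]{kl}, which is therefore asymptotically optimal once its switching time is chosen correctly.

\begin{theorem}\label{thm:one}
For $0\le\eps<1/4$,
\[
p_1\left(\frac34-\eps\right)=\frac1{1-2\sqrt\eps}\,\exp\left(-\frac{2\sqrt\eps}{1-2\sqrt\eps}\right).
\]
\end{theorem}

For general $k$ we find the behaviour of $p_k$ at both ends of the interval $(k/2,b_k)$. At the lower end the decay is extremely slow. Here $\log^{(r)}$ denotes the $r$ times iterated logarithm.

\begin{theorem}\label{thm:ends}
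Fix $k\ge1$ and let $\eps\downarrow0$. Then $p_k(b_k-\eps)=1-(2+o(1))\eps$. If $k\ge2$, then
\[
p_k\left(\frac k2+\eps\right)=\exp\left(-(2+o(1))\sqrt{\log^{(k-1)}(1/\eps)}\right).
\]
\end{theorem}

Finally, $k$-connectivity comes at no extra cost. The budgets given in~\cite{budget} for $k$-connectivity at the hitting time are $(o_k+o(1))n$ for $k\ge3$ and $O(n)$ for $k=2$.

\begin{theorem}\label{thm:conn}
For $k\ge2$, Theorems~\ref{thm:whp} and~\ref{thm:tradeoff} remain true if the event $\delta(B_{\tau_k})\ge k$ is replaced by the event that $B_{\tau_k}$ is $k$-connected.
\end{theorem}

Our starting point is a pair of observations from~\cite{kl}. A vertex that receives one edge early on will have time to collect $k-1$ more; and, for $k=1$, symmetry shows that the chance of success is the ratio between the numbers of isolated vertices in the process and in Builder's graph. We show that this ratio governs every $k$. Builder should therefore begin by buying \emph{only} edges at isolated vertices. Other edges use up spare degree, and can be bought later with almost no waste. This postponement is what improves on $k/2+2^{-k}$. Deciding which edges at isolated vertices to buy is then a deterministic control problem, and we use Pontryagin's principle to prove that thresholds solve it.

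\medskip
\noindent\textbf{Notation.}
The integer $k\ge1$ is fixed. Asymptotic notation refers to $n\to\infty$ unless another limit is specified, and we omit rounding where it does not matter. We write $y^+=\max\{y,0\}$, and $\exp^{(r)}$ for the $r$ times iterated exponential. For a graph $H$ on $V$, we denote by $e(H)$, $\delta(H)$ and $\Delta(H)$ its number of edges and its minimum and maximum degrees. Its \emph{excess} is $\exc(H)=\sum_{v\in V}(\deg_H(v)-k)^+$, so that
\begin{equation}\label{eq:excess}
2e(H)\le kn+\exc(H),\qquad\text{with equality if }\delta(H)\ge k.
\end{equation}
The \emph{history} at step $i$ consists of $e_1,\dots,e_i$ and any random bits used by Builder. Differential equations are understood to hold almost everywhere, for absolutely continuous functions.

\section{Preliminaries}

We use Chernoff's bound in the following form.

\begin{theorem}[{see~\cite[Theorems 2.1 and 2.10]{jlr}}]\label{thm:chernoff}
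Let $X$ be binomial or hypergeometric with mean $\mu$. Then $\e^{-\mu}(\e\mu/y)^y$ is an upper bound for $\prob{X\le y}$ when $0<y\le\mu$, and for $\prob{X\ge y}$ when $y\ge\mu$. In particular, $\prob{X\le\mu/2}\le\e^{-\mu/8}$.
\end{theorem}

The next proposition collects standard facts about the process; see~\cite{er61} for the first part and~\cite{fk,jlr} for the others. The last part is a union bound, to which the sets of size $s\ge4$ contribute at most $(K\sqrt{s/n})^s$ for some $K=K(C)$.

\begin{proposition}\label{prop:standard}
For every constant $C>0$ there is $c\in(0,1/2)$ such that the following hold with high probability, where $m=Cn/2$.
\begin{enumerate}[(i)]
\item $\tau_k=(\frac12+o(1))n\log n$.
\item $\G_{n,m}$ has $(\e^{-C}+o(1))n$ isolated vertices, and $\Delta(\G_{n,m})\le\log n$.
\item For $1\le s\le2cn$, every set of $s$ vertices spans fewer than $3s/2$ edges of $\G_{n,m}$.
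\end{enumerate}
\end{proposition}

\begin{theorem}[Mader~\cite{mader}]\label{thm:mader}
Every graph of average degree at least $4r$ has an $r$-connected subgraph.
\end{theorem}

From control theory we need Filippov's existence theorem and Pontryagin's principle, in the simplest case of a fixed time interval and a free endpoint.

\begin{theorem}[{see~\cite[Chapters 5 and 6]{bp}}]\label{thm:pmp}
Let $f_0,\dots,f_k\colon\R^d\to\R^d$ be polynomial maps, let $\Psi\colon\R^d\to\R$ be continuously differentiable, and fix $C>0$ and $y(0)\in\R^d$. Suppose that, as $a$ ranges over all controls, the solutions of $y'=\sum_ja_jf_j(y)$ exist on $[0,C]$ and are uniformly bounded there. Then some control $a$ minimises $\Psi(y(C))$. For such a control, put $\mathcal H(y,\lambda,a)=\lambda\cdot\sum_ja_jf_j(y)$ and define $\lambda\colon[0,C]\to\R^d$ by
\[
\lambda'=-\nabla_y\mathcal H(y,\lambda,a),\qquad\lambda(C)=\nabla\Psi(y(C)).
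\]
Then $a(t)$ minimises $\mathcal H(y(t),\lambda(t),\cdot)$ over $[0,1]^{k+1}$ for almost every $t\in[0,C]$.
\end{theorem}

We record some elementary properties of~\eqref{eq:ode}. The $x_j$ sum to $1$, and when they are all non-negative they satisfy $x_j'\ge-x_j$. Hence they remain non-negative, any that is positive remains positive, and each $q_j$ is non-decreasing. By Gronwall's inequality, on a bounded interval the solution depends continuously on the initial point and on the control, the latter in the $L^1$ norm.

Now consider the trajectory of a threshold vector $\tb$. Since $-x_0\le x_0'\le-x_0^2$, we have
\begin{equation}\label{eq:x0}
\e^{-t}\le x_0(t)\le\frac1{1+t},\qquad\text{with equality on the right for }t\le t_1.
\end{equation}
The function $\ell(t)=t+\log x_0(t)$ satisfies $\ell(0)=0$ and $\ell'=\sum_{j=1}^k(1-a_j)x_j\ge0$. Thus
\begin{equation}\label{eq:loss}
\ell'=q_{j+1}\text{ on }(t_j,t_{j+1})\text{ for }0\le j<k,\qquad\text{and}\qquad\ell(t)=L(\tb)\text{ for }t\ge t_k.
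\end{equation}
For $1\le j\le k$ we have $q_{j+1}(t_j)=0$ and $q_{j+1}'\le-x_0'$. So, for all $t$,
\begin{equation}\label{eq:tail}
q_{j+1}(t)\le x_0(t_j)\qquad\text{and}\qquad0\le W(\tb)-q_{k+1}(t)\le x_0(t)\le\frac1{1+t}.
\end{equation}
It follows that $L$ and $W$ are continuous functions of $\tb$. Also $W(\tb)\le1/(1+t_k)$, so $p_k(\beta)>0$ whenever $\beta>k/2$.

The last lemma of this section accounts for everything that happens after linear time. Its first part is essentially~\cite[Claim 3.2]{kl}, and its second part extends the symmetry argument of~\cite[Lemma 4.1]{kl} from $k=1$ to all $k$.

\begin{lemma}\label{lem:last}
Let $C,c>0$ be constants and let $m=Cn/2$. Fix a history at step $m$ such that $\Delta(\G_{n,m})\le\log n$ and the set $Z$ of isolated vertices of $\G_{n,m}$ has size at least $cn$. Fix $I$ with $Z\subseteq I\subseteq V$, and call $e_i$ \emph{new} if $m<i\le\tau_k$. Then, conditionally on the history and with error terms uniform in the history and in $I$,
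\begin{enumerate}[(i)]
\item with probability $1-o(1)$ every vertex meets at least $k-1$ new edges;
\item with probability $|Z|/|I|+o(1)$ every vertex of $I$ meets at least $k$ new edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=\G_{n,m}$. Give all the edges of $K_n$, including those of $H$, independent uniform labels from $[0,1]$, and continue the process by listing the edges outside $H$ in increasing order of label. Put
\[
\rho_0=\frac{\log n+(k-3/2)\log\log n}{n},\qquad\rho_1=\frac{2\log n}{n}.
\]
For $i=0,1$ let $\Gamma_i$ consist of all edges with label at most $\rho_i$. Let $S$ be the set of vertices of degree less than $k$ in $\Gamma_0$. We first check that with high probability
\begin{enumerate}[(a)]
\item $\delta(\Gamma_0)\ge k-1$ and $\delta(\Gamma_1)\ge k$;
\item $S\cap Z\ne\emptyset$;
\item no edge of $\Gamma_1\setminus\Gamma_0$ has both ends in $S$;
\item both ends of every edge of $H\cap\Gamma_1$ have degree at least $k$ in $\Gamma_0\setminus H$.
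\end{enumerate}
For fixed $j\ge0$ and $n'=n-O(\log n)$,
\begin{equation}\label{eq:bin}
\prob{\Bin(n',\rho_0)\le j}=(1+o(1))\frac{(\log n)^{j-k+3/2}}{j!\,n}.
\end{equation}
Together with $\prob{\Bin(n-1,\rho_1)<k}=n^{-2+o(1)}$, this gives (a) by a union bound. It also shows that $|S|$ and $|S\cap Z|$ have expectation $\Theta(\sqrt{\log n})$. For distinct $u,v$, ignoring the edge $uv$ gives
\[
\prob{u,v\in S}\le\prob{\Bin(n-2,\rho_0)<k}^2=(1+o(1))\prob{v\in S}^2,
\]
so (b) follows from Chebyshev's inequality. By Markov's inequality $|S|\le\log n$ with high probability, and given such a $\Gamma_0$, (c) fails with probability at most $\rho_1\log^2n$. Finally, $H\cap\Gamma_1$ is independent of $\Gamma_0\setminus H$, so by~\eqref{eq:bin} the probability that (d) fails is $O(m\rho_1\sqrt{\log n}/n)=o(1)$.

Let $r(v)$ be the $k$-th smallest label among all $n-1$ edges at $v$, and let $\rho=\max_{v\in Z}r(v)$. Suppose that (a)--(d) hold. Then $\rho_0<\rho\le\rho_1$. By (a) and (d), every vertex has degree at least $k-1$ in $\Gamma_0\setminus H$. As each vertex outside $Z$ also meets an edge of $H$, these vertices all have degree at least $k$ in the process by label $\rho_0$. Hence $e_{\tau_k}$ is the edge with label $\rho$, the new edges are the edges outside $H$ with label at most $\rho$, and (i) follows.

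Moreover, a vertex $v$ meets at least $k$ new edges if and only if $r(v)\le\rho$. Indeed, if $v$ meets an edge of $H\cap\Gamma_1$ then both statements are true by (d), and otherwise all edges at $v$ with label at most $\rho$ are new. The maximum of $r$ on $I$ lies in $(\rho_0,\rho_1]$, so by (c) it is attained at only one vertex. The event in (ii) thus occurs exactly when this vertex lies in $Z$.

To finish, let $v^*$ be chosen uniformly among the maximisers of $r$ on $I$, now without assuming (a)--(d). The distribution of the labels is invariant under permutations of $V$, so $v^*$ is uniform on $I$. We have shown that the event in (ii) differs from $\{v^*\in Z\}$ by an event of probability $o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tradeoff}}\label{sec:tradeoff}

Consider any strategy. Call $e_i$ \emph{primary} if at least one of its ends is isolated in $B_{i-1}$, and let $F_i$ be the spanning subgraph of $B_i$ formed by the primary edges that Builder has bought. The graphs $F_i$ and $B_i$ have the same isolated vertices. A primary edge $e_i=uv$, with $u$ isolated in $B_{i-1}$, has \emph{type} $\min\{\deg_{F_{i-1}}(v),k\}$. Define $Q(i)\in\mathbb Z^{k+1}$ by
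\[
Q_j(i)=|\{v:\deg_{F_i}(v)\ge j\}|\quad(1\le j\le k),\qquad\qquad Q_{k+1}(i)=\exc(F_i).
\]
We say that Builder \emph{follows} a threshold vector $\tb$ if she buys a primary edge $e_i$ of type $j$ exactly when $2(i-1)/n\ge t_j$. This places no restriction on the other edges.

Our strategy is Algorithm~\ref{algo}. Builder first follows $\tb$ and buys nothing else, until few isolated vertices remain. Next she also buys the edges whose ends both have degree less than $k$; this greedy step comes from~\cite{budget} and is also used in~\cite{kl}. In the last stage she buys every edge that is still of use.

\begin{algorithm}[ht]
\caption{Builder's strategy for a threshold vector $\tb$ and a constant $\eta\in(0,1)$}\label{algo}
\begin{algorithmic}[1]
\State $m_1\gets(t_k+\eta^{-1})n/2$ and $m_2\gets m_1+10k\eta^{-2}n$
\For{$i=1,\dots,m_1$}
\State buy $e_i$ if it is primary and its type $j$ satisfies $2(i-1)/n\ge t_j$
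\EndFor
\For{$i=m_1+1,\dots,m_2$}
\State buy $e_i$ if it is primary, or if both of its ends have degree less than $k$ in $B_{i-1}$
\EndFor
\For{$i=m_2+1,\dots,\tau_k$}
\State buy $e_i$ if some end of it has degree less than $k$ in $B_{i-1}$
\EndFor
\end{algorithmic}
\end{algorithm}

The proof rests on four lemmas. The first two say that every strategy is described by a control, and that every control is dominated by a threshold vector.

\begin{lemma}\label{lem:fluid}
Let $C>0$ be constant and let $m=Cn/2$. For every strategy there is a control, determined by the history at step $m$, whose trajectory $q$ satisfies with high probability
\[
\max_{i\le m}\|Q(i)/n-q(2i/n)\|=O(n^{-1/3}).
\]
If Builder follows $\tb$ up to step $m$, then this holds for the trajectory of $\tb$.
\end{lemma}

\begin{lemma}\label{lem:threshold}
Let $C>0$ and let $\tilde q$ be the trajectory of any control. There is a threshold vector with $t_k\le C$ whose trajectory $q$ satisfies $q_1(C)\ge\tilde q_1(C)$ and $q_{k+1}(C)\le\tilde q_{k+1}(C)$.
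\end{lemma}

\begin{lemma}\label{lem:algo}
Suppose that Builder uses Algorithm~\ref{algo}. Then
\begin{enumerate}[(i)]
\item with high probability $B_{m_2}$ has at most $\eta n$ vertices of degree less than $k$;
\item with high probability $2e(B_{\tau_k})\le(k+W(\tb)+(k+2)\eta)n$;
\item $\prob{\delta(B_{\tau_k})\ge k}\ge\e^{-L(\tb)}-o(1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cont}
The function $p_k$ is continuous, and for $\beta>k/2$ the supremum defining it is attained.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Success is impossible if $\beta<k/2$, so assume $\beta\ge k/2$.

For the upper bound, take any $(\tau_k,\beta n)$-strategy and any constant $C>0$, and set $m=Cn/2$. Fix a history at step $m$ for which the conclusions of Proposition~\ref{prop:standard}(ii) and Lemma~\ref{lem:fluid} hold. Let $Z$ and $I$ be the sets of isolated vertices of $\G_{n,m}$ and $B_m$ respectively. If $Q_{k+1}(m)>(2\beta-k)n$, then Builder fails by~\eqref{eq:excess}, since $F_m\subseteq B_{\tau_k}$. Otherwise, Lemma~\ref{lem:threshold} provides a threshold vector $\tb$ with $t_k\le C$ whose trajectory satisfies
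\[
x_0(C)\le|I|/n+o(1)\qquad\text{and}\qquad q_{k+1}(C)\le2\beta-k+o(1).
\]
By~\eqref{eq:tail}, $W(\tb)\le2(\beta+1/C)-k$ for large $n$. Builder can succeed only if each vertex of $I$ meets at least $k$ of the edges $e_{m+1},\dots,e_{\tau_k}$. By Lemma~\ref{lem:last}, \eqref{eq:x0} and~\eqref{eq:loss}, the conditional probability of this is
\[
\frac{|Z|}{|I|}+o(1)\le\frac{\e^{-C}}{x_0(C)}+o(1)=\e^{-L(\tb)}+o(1)\le p_k(\beta+1/C)+o(1).
\]
The errors are uniform over the histories considered, so the limit superior of the best success probability is at most $p_k(\beta+1/C)$. Now let $C\to\infty$ and apply Lemma~\ref{lem:cont}.

For the lower bound we may assume $\beta>k/2$. Given $\beta'\in(k/2,\beta)$, choose $\tb$ attaining $p_k(\beta')$, and $\eta\in(0,1)$ with $(k+2)\eta\le2(\beta-\beta')$. Builder runs Algorithm~\ref{algo}, and stops buying if her budget runs out. By Lemma~\ref{lem:algo} she succeeds with probability at least $p_k(\beta')-o(1)$. Let $\beta'\uparrow\beta$ and apply Lemma~\ref{lem:cont} again.
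\end{proof}

We now prove the first three lemmas. Lemma~\ref{lem:cont} concerns only the system~\eqref{eq:ode}, and is proved in Section~\ref{sec:analysis}. The next proof follows the differential equation method~\cite{wormald}.

\begin{proof}[Proof of Lemma~\ref{lem:fluid}]
Write~\eqref{eq:ode} as $q'=f(q,a)$. For $0\le i<m$, let $\alpha_j(i)$ be the probability that Builder buys $e_{i+1}$, given the history at step $i$ and given that $e_{i+1}$ is primary of type $j$. If no unseen edge has type $j$, any value in $[0,1]$ may be used. Define a control by $a(t)=\alpha(\lfloor tn/2\rfloor)$ for $t<C$, and arbitrarily afterwards.

Buying an edge of type $0$ adds $2$ to $Q_1$. Buying an edge of type $j\ge1$ adds $1$ to each of $Q_1$ and $Q_{j+1}$. Nothing else changes $Q$. Let $x_0,\dots,x_k$ be the values corresponding to the point $Q(i)/n$. Only $O(n)$ edges have been seen, so $e_{i+1}$ has type $0$ with probability $x_0^2+O(1/n)$, and type $j\ge1$ with probability $2x_0x_j+O(1/n)$. Hence the conditional expectation of $Q(i+1)-Q(i)$ is $2f(Q(i)/n,\alpha(i))+O(1/n)$. The increments are bounded, so Azuma's inequality (see~\cite[Theorem 2.25]{jlr}) and a union bound show that with high probability
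\[
\frac{Q(i)}n=\frac2n\sum_{h=0}^{i-1}f\left(\frac{Q(h)}n,\alpha(h)\right)+O(n^{-1/3})\qquad\text{for all }i\le m.
\]
The points $q(2i/n)$ on the trajectory of $a$ satisfy the same relations with error $O(1/n)$. Since $f$ is Lipschitz in $q$ on $[0,1]^{k+1}$, uniformly in $a$, the discrete Gronwall inequality gives the first assertion.

If Builder follows $\tb$, then $a$ can be taken to agree with the control of $\tb$ on $[0,C]$ outside a set of measure $O(1/n)$. The two trajectories then differ by $O(1/n)$ on $[0,C]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
We first treat a penalised problem with a perturbed initial point.

\begin{claim}\label{claim:pmp}
Start~\eqref{eq:ode} from a point at which $x_0,\dots,x_k$ are all positive. Let $M>0$, $w\in\R$ and $\Psi(q)=-q_1+M((q_{k+1}-w)^+)^2$. Then the minimum of $\Psi(q(C))$ over all controls is attained by a threshold vector with $t_k\le C$.
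\end{claim}

\begin{proof}
Take a minimising control $a$ and the function $\lambda$ from Theorem~\ref{thm:pmp}. Write $\lambda=(-g,d_1,\dots,d_k)$ and put $d_0=0$. Then
\[
\mathcal H=-x_0\sum_{j=0}^ka_jx_j(g-d_j).
\]
All the $x_j$ are positive throughout $[0,C]$. Therefore, almost everywhere,
\begin{equation}\label{eq:switch}
a_j=1\text{ if }g>d_j,\qquad\qquad a_j=0\text{ if }g<d_j.
\end{equation}
In particular, $a_j(g-d_j)$ equals $h_j:=(g-d_j)^+$. The equations for $\lambda$ now read
\[
g'=\sum_{j=0}^kx_jh_j+x_0(h_0-h_1),\qquad d_j'=-x_0(h_j-h_{j+1})\quad(1\le j<k),\qquad d_k'=0,
\]
with $g(C)=1$, $d_j(C)=0$ for $j<k$, and $d_k(C)\ge0$.

We show, for $j=k-1,\dots,0$ in turn, that $d_j\le d_{j+1}$ and that $d_j$ is non-increasing. At each step we already know that $d_{j+1}$ is non-increasing, because $d_k$ is constant. So $z=d_{j+1}-d_j$ satisfies
\[
z'\le-d_j'\le|h_j-h_{j+1}|\le|z|.
\]
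Thus $\e^tz(t)$ is non-increasing while $z$ is negative. If $z$ were ever negative it would remain so, contradicting $z(C)\ge0$. Hence $d_j\le d_{j+1}$. This gives $h_j\ge h_{j+1}$ and so $d_j'\le0$, completing the step.

It follows that $0\le h_j\le h_0=g^+$ for all $j$, and hence $x_0g^+\le g'\le2g^+$. By the upper bound, if $g$ were ever non-positive it would remain so, contradicting $g(C)=1$. So $g$ is positive, and by the lower bound it is strictly increasing.

We conclude that $g(t)-d_j(t)$ is strictly increasing in $t$, non-increasing in $j$, and positive for $j=0$. Let $t_j$ be the infimum of $\{t\in[0,C]:g(t)>d_j(t)\}\cup\{C\}$. Then $0=t_0\le t_1\le\dots\le t_k\le C$, and by~\eqref{eq:switch} the control of this threshold vector agrees with $a$ almost everywhere on $[0,C]$.
\end{proof}

Choose initial points $y^M$, for $M=1,2,\dots$, which tend to $0$ and at which all the $x_j$ are positive. Let $\tilde q^M$ be the solution started from $y^M$ under the control in the statement of the lemma. Apply Claim~\ref{claim:pmp} with $w=\tilde q^M_{k+1}(C)$ to obtain a threshold vector $\tb^M$, whose solution $q^M$ from $y^M$ satisfies $\Psi(q^M(C))\le\Psi(\tilde q^M(C))=-\tilde q_1^M(C)$. Since first coordinates lie in $[0,1]$, this implies
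\[
q_1^M(C)\ge\tilde q_1^M(C)\qquad\text{and}\qquad q_{k+1}^M(C)\le\tilde q^M_{k+1}(C)+M^{-1/2}.
\]
A subsequence of $(\tb^M)$ converges in $[0,C]^k$. By continuous dependence on the initial point and the control, its limit has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:algo}]
The number of edges among $e_{m_1+1},\dots,e_{m_2}$ that lie inside a fixed set of $\eta n$ vertices is hypergeometric with mean $(10k+o(1))n$. By Theorem~\ref{thm:chernoff} and a union bound over at most $2^n$ sets, with high probability every such set contains at least $4kn$ of these edges. On the other hand, let $U$ be the set of vertices of degree less than $k$ in $B_{m_2}$. Builder bought all of these edges that lie inside $U$, so there are at most $kn/2$ of them. This proves (i).

Builder follows $\tb$ up to step $m_2$, and $B_{m_1}=F_{m_1}$. By Lemma~\ref{lem:fluid} and~\eqref{eq:x0}, with high probability $\exc(B_{m_1})\le(W(\tb)+\eta)n$ and $B_{m_1}$ has at most $\eta n$ isolated vertices. Each later purchase raises the excess by at most $1$. In the second loop only primary edges can raise it, and at most $\eta n$ of them are bought. In the third loop at most $k|U|\le k\eta n$ edges are bought. Now (ii) follows from~\eqref{eq:excess}.

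Let $C=2m_2/n$, and let $Z$ and $I$ be the sets of isolated vertices of $\G_{n,m_2}$ and $B_{m_2}$. By Proposition~\ref{prop:standard}, Lemma~\ref{lem:fluid} and~\eqref{eq:loss}, with high probability Lemma~\ref{lem:last} applies at step $m_2$ and
\[
|Z|/|I|=\e^{-C}/x_0(C)+o(1)=\e^{-L(\tb)}+o(1).
\]
If both events of Lemma~\ref{lem:last} occur, then the third loop brings every degree up to at least $k$. This proves (iii).
\end{proof}

\section{Proof of Theorems~\ref{thm:whp}, \ref{thm:one} and~\ref{thm:ends}}\label{sec:analysis}

Everything in this section follows from two lemmas about the system~\eqref{eq:ode}, whose proofs come last. The first is a formula for the waste. Let $\Po(s)$ denote a Poisson random variable with mean $s$. Along a trajectory, put
\[
\psi_j=\prob{\Po(x_0)\ge k-j}\quad(1\le j\le k),\qquad\qquad A=\sum_{j=1}^kx_j\psi_j.
\]
Note that $\psi_k=1$ and $0\le A\le1-x_0$.

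\begin{lemma}\label{lem:potential}
Every threshold vector $\tb$ satisfies
\begin{equation}\label{eq:waste}
W(\tb)=2b_k-k-\int_0^{t_k}x_0\sum_{j=1}^k(1-a_j)x_j(\psi_j-A)\,dt.
\end{equation}
Moreover, $W(\tb)$ is strictly decreasing in $t_k$ when the other coordinates are fixed.
\end{lemma}

The second describes how small the waste can be for a given loss.

\begin{lemma}\label{lem:tower}
For every $\Lambda>0$, the set of threshold vectors with $L(\tb)\le\Lambda$ is compact, and the minimum $w(\Lambda)$ of $W$ on this set is positive. If $k\ge2$, then as $\Lambda\to\infty$,
\[
1/w(\Lambda)=\exp^{(k-1)}\left((1/4+o(1))\Lambda^2\right).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Recall that $L$ and $W$ are continuous. By the compactness in Lemma~\ref{lem:tower}, the supremum defining $p_k(\beta)$ is attained for $\beta>k/2$. Clearly $p_k$ is non-decreasing.

Suppose that $\beta_i\downarrow\beta\ge k/2$ and $p_k(\beta_i)\to p>0$. Optimal vectors for the $\beta_i$ have bounded loss, so they have a limit point $\tb$. It satisfies $\e^{-L(\tb)}=p$ and $0<W(\tb)\le2\beta-k$. Hence $\beta>k/2$ and $p_k(\beta)\ge p$. This proves continuity from the right, including at $k/2$.

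Now let $\beta>k/2$ and let $\tb$ be optimal for $\beta$. A small increase of $t_k$ changes the loss by arbitrarily little and, by Lemma~\ref{lem:potential}, makes the waste strictly less than $2\beta-k$. This proves continuity from the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whp}]
The zero vector has loss $0$ and, by~\eqref{eq:waste}, waste $2b_k-k$. So $p_k(b_k)=1$. For any $\tb$, the integrand in~\eqref{eq:waste} is at most $\sum_j(1-a_j)x_j=\ell'$, and therefore $W(\tb)\ge2b_k-k-L(\tb)$. This gives
\begin{equation}\label{eq:upper}
p_k(b_k-\eps)\le\e^{-2\eps}.
\end{equation}
Both assertions now follow from Theorem~\ref{thm:tradeoff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $k=1$ and write $T=t_1$. On $[0,T]$ we have $x_0=1/(1+t)$ and $A=x_1=t/(1+t)$. So $\e^{-L}=(1+T)\e^{-T}$, and by~\eqref{eq:waste},
\[
W=\frac12-\int_0^T\frac{t\,dt}{(1+t)^3}=\frac12-\frac{T^2}{2(1+T)^2}.
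\]
The constraint $W\le\frac12-2\eps$ is thus equivalent to $T\ge2\sqrt\eps/(1-2\sqrt\eps)$. As $(1+T)\e^{-T}$ is decreasing, the least such $T$ is optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Let $\tb_s=(0,\dots,0,s)$. For this vector the integrand in~\eqref{eq:waste} is $x_0x_k(1-A)\ge x_0^2x_k\ge\e^{-2s}\ell'$, so
\[
W(\tb_s)\le2b_k-k-\e^{-2s}L(\tb_s).
\]
The function $\e^{-2s}L(\tb_s)$ is continuous and vanishes at $s=0$. It is positive for $s>0$, because $L(\tb_s)\ge2b_k-k-W(\tb_s)>0$ by Lemma~\ref{lem:potential}. So for small $\eps$ it equals $2\eps$ at some $s=s(\eps)$, with $s\to0$ as $\eps\to0$. Then $p_k(b_k-\eps)\ge\exp(-2\eps\e^{2s})$, which together with~\eqref{eq:upper} proves the first assertion.

For the second, note that $p_k(k/2+\eps)\ge\e^{-\Lambda}$ if and only if $w(\Lambda)\le2\eps$. Take $\Lambda=\theta\sqrt{\log^{(k-1)}(1/\eps)}$ with $\theta>0$ fixed. By Lemma~\ref{lem:tower}, for all small $\eps$ this condition holds if $\theta>2$ and fails if $\theta<2$.
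\end{proof}

It remains to prove the two lemmas. Both use the following inequality, valid for every threshold vector, $1\le j\le k$, $s\ge t_j$ and $u\ge0$:
\begin{equation}\label{eq:growth}
q_{j+1}(s+u)\ge q_j(s)\Big(1-\exp\big(-(1-\e^{-u})x_0(s)\big)\Big).
\end{equation}
To see this, observe that on $[s,\infty)$ the function $y=q_j(s)-q_{j+1}$ satisfies $y'=-x_0x_j\le-x_0y$. Also $y(s)\le q_j(s)$, and $x_0'\ge-x_0$ gives $\int_s^{s+u}x_0\ge(1-\e^{-u})x_0(s)$.

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
For $j\ge1$ let $\varphi_j(s)=\expect{(\Po(s)+j-k)^+}$. Then
\[
\varphi_j'(s)=\varphi_{j+1}(s)-\varphi_j(s)=\prob{\Po(s)\ge k-j}.
\]
Along the trajectory, define
\[
\Phi=q_{k+1}+\sum_{j=1}^kx_j\varphi_j(x_0)+\int_0^{x_0}\varphi_1(s)\,ds.
\]
(This is the waste that would result from setting every $a_j$ to $1$ from the current time onwards.) As $t\to\infty$ we have $x_0\to0$, and $\varphi_j(0)=0$ for $j\le k$, so $\Phi\to W(\tb)$. The identity $\int_0^1\prob{\Po(s)=r}\,ds=\prob{\Po(1)>r}$ gives
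\[
\Phi(0)=\int_0^1\varphi_1(s)\,ds=\sum_{r\ge k}(r-k+1)\prob{\Po(1)>r}=\frac1{\e}\sum_{i\ge1}\frac{i(i+1)/2}{(k+i)!}=2b_k-k.
\]
Summation by parts, with $\psi_k=1$, shows that
\[
q_{k+1}'+\sum_{j=1}^kx_j'\varphi_j(x_0)=q_1'\varphi_1(x_0)+\sum_{j=1}^kq_{j+1}'\psi_j.
\]
The remaining terms of $\Phi'$ add up to $x_0'(A+\varphi_1(x_0))$. Since $-x_0'=q_1'=x_0\big(1-\sum_{j=1}^k(1-a_j)x_j\big)$, we obtain
\[
\Phi'=x_0\sum_{j=1}^ka_jx_j\psi_j-Aq_1'=-x_0\sum_{j=1}^k(1-a_j)x_j(\psi_j-A).
\]
This vanishes after $t_k$, and integrating yields~\eqref{eq:waste}.

Increasing $t_k$ from $s$ to $s'$ leaves the trajectory on $[0,s]$ unchanged. On $(s,s')$ the new integrand is $x_0x_k(1-A)\ge x_0^2q_k$. Now $q_1(t)>0$ for $t>0$, so by~\eqref{eq:growth} and induction $q_j(t)>0$ for $t>t_{j-1}$. Hence this integrand is positive, and the waste strictly decreases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tower}]
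The sets in question are closed, non-empty and nested, so we may assume that $\Lambda$ is large. In this proof asymptotic notation refers to $\Lambda\to\infty$ and is uniform in $\tb$.

Suppose that $L(\tb)\le\Lambda$. By~\eqref{eq:x0}, $\ell(t_1)=t_1-\log(1+t_1)\le\Lambda$. So $t_1\le2\Lambda$ and $\ell(t_1)=t_1-o(\Lambda)$. We apply~\eqref{eq:growth} with $j=1$. If $t_1\ge\sqrt\Lambda$, take $s=t_1$ and $u=\Lambda$ to get $q_2(3\Lambda)\ge(1-o(1))/t_1$. Otherwise take $s=t_1+1$ and $u=1$. Then $q_1(s)\ge1/2$ and $x_0(s)\ge1/(\e(1+t_1))$, so $1/q_2(3\Lambda)=O(\sqrt\Lambda)$. In both cases
\[
1/q_2(3\Lambda)\le t_1+o(\Lambda).
\]
For $k=1$ we have now bounded $t_1$ from above and $W$ from below, as required.

Let $k\ge2$. By~\eqref{eq:loss}, $(t_2-3\Lambda)q_2(3\Lambda)\le\Lambda-\ell(t_1)$, and so
\[
t_2\le3\Lambda+(\Lambda-t_1+o(\Lambda))(t_1+o(\Lambda))\le(1/4+o(1))\Lambda^2.
\]
Thus there is $M_2=(1/4+o(1))\Lambda^2$, depending only on $\Lambda$, such that
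\begin{equation}\label{eq:induction}
t_j\le M_j\qquad\text{and}\qquad q_j(M_j)\ge1/M_j
\end{equation}
hold for $j=2$. Put $M_{j+1}=M_j^3\e^{M_j}$, and suppose that~\eqref{eq:induction} holds for some $j\le k$. Then~\eqref{eq:growth} with $s=M_j$ and $u=1$, together with $x_0(s)\ge\e^{-s}$, gives
\[
q_{j+1}(M_j+1)\ge\frac{\e^{-M_j}}{4M_j}\ge\frac1{M_{j+1}}.
\]
If $j<k$, then~\eqref{eq:loss} also gives $t_{j+1}\le M_j+1+4\Lambda M_j\e^{M_j}\le M_{j+1}$, so~\eqref{eq:induction} holds for $j+1$. By induction $t_k\le M_k$, which proves compactness, and
\[
1/W(\tb)\le M_{k+1}=\exp^{(k-1)}\left((1/4+o(1))\Lambda^2\right).
\]

For the matching construction, let $r=(\Lambda-k)/2$, and set $t_1=r$, $t_2=r^2$ and $t_{j+1}=t_j+1/x_0(t_j)$ for $2\le j<k$. This is well defined, as $x_0(t_j)$ depends only on $t_1,\dots,t_j$. By~\eqref{eq:loss} and~\eqref{eq:tail},
\[
L(\tb)\le t_1+\sum_{j=1}^{k-1}(t_{j+1}-t_j)x_0(t_j)\le r+\frac{r^2}{1+r}+k-2\le\Lambda.
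\]
Consequently $1/x_0(t_j)\ge\e^{t_j-\Lambda}=\e^{(1-o(1))t_j}$ for $2\le j\le k$. Since $t_{j+1}\ge1/x_0(t_j)$ for $2\le j<k$ and $1/W(\tb)\ge1/x_0(t_k)$, we get $1/W(\tb)\ge\exp^{(k-1)}((1-o(1))r^2)$. This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:conn}}

Let $k\ge2$. Builder will run Algorithm~\ref{algo} and buy a few \emph{extra} edges, which the algorithm ignores; $B_i$ continues to denote the graph built by the algorithm. The extra edges create a small highly connected subgraph, and attach the vertices that are not yet well joined to it. Strategies that attach vertices to a well-connected core also appear in~\cite{anastos,lichev}.

Fix a threshold vector $\tb$ and a constant $\gamma\in(0,1/30)$. Put $m'=4kn/\gamma$, and let $c$ be the constant given by Proposition~\ref{prop:standard} for $\G_{n,m'}$. Choose an integer $M$, and then $\eta>0$, such that
\[
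kM^{k-1}(1-c)^M\le\gamma\qquad\text{and}\qquad\eta(M+k)^M\le\gamma.
\]
Run Algorithm~\ref{algo} with $\tb$ and $\eta$. Let $m_3=m_2+m'$, and let $\Gamma$ be the graph formed by $e_{m_2+1},\dots,e_{m_3}$. The extra edges are bought in two rounds.

In the first round Builder picks a uniformly random set $R_0$ of $\gamma n$ vertices at step $m_2$, and buys all edges of $\Gamma[R_0]$. She then picks $R$ uniformly among the vertex sets of $(k+1)$-connected subgraphs of $\Gamma[R_0]$, taking $R=\emptyset$ if there are none. Call a vertex $v$ \emph{linked} if, for every $X\subseteq V\setminus\{v\}$ with $|X|<k$, the component of $v$ in $B_{m_2}-X$ meets $R$. Let $D$ be the set of vertices that are not linked.

In the second round she buys, for each $v\in D$, the first $k$ edges between $v$ and $V\setminus D$ that are offered after step $m_3$. Let $D'$ be the set of $v\in D$ for which fewer than $k$ such edges have been offered by step $0.4n\log n$.

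\begin{claim}\label{claim:linked}
With high probability $e(\Gamma[R_0])\le5k\gamma n$, $R\ne\emptyset$ and $|D|\le3\gamma n$.
\end{claim}

\begin{claim}\label{claim:indep}
With high probability no edge of $\G_{n,n\log n}$ has both ends in $D'$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
A $k$-connected graph has minimum degree at least $k$, so the upper bounds on the success probability carry over.

For the lower bounds, assume the conclusions of both claims and that $0.4n\log n\le\tau_k\le n\log n$. Then at most $8k\gamma n$ extra edges are bought. Let $B^+$ be the union of $B_{\tau_k}$ and the extra edges, and suppose that $\delta(B_{\tau_k})\ge k$. Let $X$ be any set of fewer than $k$ vertices. The set $R\setminus X$ is non-empty and lies in a single component $K$ of $B^+-X$. Every linked vertex outside $X$ lies in $K$. A vertex of $D\setminus D'$ has $k$ linked neighbours, so it lies in $K$ unless it is in $X$. A vertex of $D'\setminus X$ has a neighbour outside $X$, and this neighbour is not in $D'$, so it too lies in $K$. Hence $B^+$ is $k$-connected.

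By Lemma~\ref{lem:algo} and $\eta\le\gamma$, with probability at least $\e^{-L(\tb)}-o(1)$ the graph $B^+$ is $k$-connected and $2e(B^+)\le(k+W(\tb)+18k\gamma)n$. Given $k/2<\beta'<\beta$, take $\tb$ optimal for $\beta'$ and $\gamma$ with $9k\gamma\le\beta-\beta'$, and let Builder stop buying if her budget $\beta n$ runs out. She succeeds with probability at least $p_k(\beta')-o(1)$. The theorem follows from the continuity of $p_k$ and from $p_k(b_k)=1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:linked}]
Write $B=B_{m_2}$. Call $v$ \emph{weak} if, for some $X\subseteq V\setminus\{v\}$ with $|X|<k$, the component $K$ of $v$ in $B-X$ has fewer than $M$ vertices. We first count weak vertices.

All vertices of such a component $K$ have degree less than $M+k$ in $B$. So a given vertex belongs to such a component for at most $(M+k)^M$ choices of $v$. By Lemma~\ref{lem:algo}(i), with high probability there are at most $\gamma n$ weak vertices for which $K$ contains a vertex of degree less than $k$ in $B$. For any other weak vertex, consider the graph formed by the edges of $B$ that meet $K$. It is connected, it has a vertex of degree at least $k$, and its vertices of degree $1$ all lie in $X$. It is therefore not a tree, since such a tree would have at least $k$ leaves. Thus $v$ lies in a connected unicyclic subgraph of $\G_{n,m_2}$ with at most $M+k$ vertices. The expected number of these subgraphs is $O(1)$. Altogether, with high probability at most $(\gamma+o(1))n$ vertices are weak. Fix $e_1,\dots,e_{m_2}$ for which this holds and $\Delta(B)\le\log n$.

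The graph $\Gamma$ is now a uniformly random graph with $m'$ edges, conditioned on sharing no edge with $\G_{n,m_2}$. As $m_2,m'=O(n)$, the event conditioned on has probability bounded away from $0$. In proving that something holds with high probability, we may therefore drop this conditioning. By Theorem~\ref{thm:chernoff}, with high probability $\Gamma[R_0]$ has $(4k\gamma+o(1))n$ edges, and so has average degree at least $4(k+1)$. Then $R\ne\emptyset$ by Theorem~\ref{thm:mader}. Since $\Gamma[R]$ has minimum degree at least $3$, Proposition~\ref{prop:standard}(iii) gives $|R|>2cn$. By symmetry $R$ is uniformly distributed given its size. So it can be coupled to contain, with high probability, a set $R'$ which includes each vertex independently with probability $c$.

Let $v$ be a vertex that is not weak. For each $X\subseteq V\setminus\{v\}$ with $|X|<k$, fix a set $S_v(X)$ of $M$ vertices that contains $v$ and is connected in $B-X$. We only need boundedly many of these sets, by the branching argument used for representative families (see Monien~\cite{monien}). Call $X$ \emph{relevant} if its elements can be ordered as $u_1,\dots,u_r$ with $u_i\in S_v(\{u_1,\dots,u_{i-1}\})$ for every $i$. The empty set is relevant, and there are at most $kM^{k-1}$ relevant sets. Given any $X$, let $X'$ be a maximal relevant subset of it. Then $S_v(X')$ avoids $X$, since a common vertex could be added to $X'$. Hence $v$ is linked provided that $R$ meets $S_v(X')$ for every relevant $X'$.

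Let $E_v$ be the event that $R'$ misses one of these sets. Then $\prob{E_v}\le kM^{k-1}(1-c)^M\le\gamma$. The events $E_u$ and $E_v$ are independent if $u$ and $v$ are at distance more than $2M$ in $B$. So the number of these events that occur has variance at most $n(\log n)^{2M+1}$, and by Chebyshev's inequality it is at most $(\gamma+o(1))n$ with high probability. Therefore $|D|\le3\gamma n$ with high probability.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:indep}]
Fix a history at step $m_3$, including the choice of $R$, such that $|D|\le n/10$ and $\Delta(\G_{n,m_3})\le\log n$. Let $u,v\in D$ be distinct, and condition also on the step at which $uv$ is offered. There are at least $(1.8-o(1))n$ unseen edges between $\{u,v\}$ and $V\setminus D$. The number of them offered by step $0.4n\log n$ is hypergeometric with mean at least $(1.44-o(1))\log n$. If $u,v\in D'$, then this number is less than $2k$, which by Theorem~\ref{thm:chernoff} has probability at most $n^{-1.4}$. This bound holds whatever the step at which $uv$ is offered. So the expected number of edges of $\G_{n,n\log n}$ inside $D'$ is at most $n\log n\cdot n^{-1.4}=o(1)$.
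\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:tradeoff} answers the questions at the end of~\cite{kl}. For $k\ge2$ and $k/2<\beta<b_k$ the answer is a maximum over $k$ real parameters. We do not know a closed form for it, and we have not determined whether the maximiser is unique.

It is natural to ask for the corresponding trade-off for Hamilton cycles and for perfect matchings. Anastos~\cite{anastos} observed that a budget of $(1+o(1))n$ does not suffice to build a Hamilton cycle by step $\tau_2$ with high probability. Theorem~\ref{thm:whp} shows that at least $(\frac54-\frac1{2\e}-o(1))n$ edges are needed. We expect the truth to be larger, because the excess of the graph of primary edges only partly accounts for the number of its edges that a Hamilton cycle must miss.

\begin{thebibliography}{99}

\bibitem{aks}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, \emph{First occurrence of Hamilton cycles in random graphs}, North-Holland Math. Stud. \textbf{115} (1985), 173--178.

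\bibitem{anastos}
M.~Anastos, \emph{Constructing Hamilton cycles and perfect matchings efficiently}, arXiv:2209.09860 (2022).

\bibitem{bollobas}
B.~Bollob\'as, \emph{The evolution of sparse graphs}, Graph Theory and Combinatorics (Cambridge, 1983), Academic Press, 1984, 35--57.

\bibitem{bp}
A.~Bressan and B.~Piccoli, \emph{Introduction to the Mathematical Theory of Control}, American Institute of Mathematical Sciences, 2007.

\bibitem{cf}
C.~Cooper and A.~Frieze, \emph{On the connectivity of random $k$-th nearest neighbour graphs}, Combin. Probab. Comput. \textbf{4} (1995), 343--362.

\bibitem{er60}
P.~Erd\H{o}s and A.~R\'enyi, \emph{On the evolution of random graphs}, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{5} (1960), 17--61.

\bibitem{er61}
P.~Erd\H{o}s and A.~R\'enyi, \emph{On the strength of connectedness of a random graph}, Acta Math. Acad. Sci. Hungar. \textbf{12} (1961), 261--267.

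\bibitem{fk}
A.~Frieze and M.~Karo\'nski, \emph{Introduction to Random Graphs}, Cambridge University Press, 2016.

\bibitem{budget}
A.~Frieze, M.~Krivelevich and P.~Michaeli, \emph{Fast construction on a restricted budget}, Random Structures Algorithms \textbf{67} (2025), e70031; arXiv:2207.07251.

\bibitem{jlr}
S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{kl}
K.~Katsamaktsis and S.~Letzter, \emph{Building graphs with high minimum degree on a budget}, European J. Combin. \textbf{129} (2025), 104119. Statements and numbering are quoted from arXiv:2401.15812.

\bibitem{lichev}
L.~Lichev, \emph{$d$-connectivity of the random graph with restricted budget}, J. Graph Theory \textbf{108} (2025), 293--312.

\bibitem{mader}
W.~Mader, \emph{Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte}, Abh. Math. Sem. Univ. Hamburg \textbf{37} (1972), 86--97.

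\bibitem{monien}
B.~Monien, \emph{How to find long paths efficiently}, Ann. Discrete Math. \textbf{25} (1985), 239--254.

\bibitem{wormald}
N.~C.~Wormald, \emph{Differential equations for random processes and random graphs}, Ann. Appl. Probab. \textbf{5} (1995), 1217--1235.

\end{thebibliography}

\end{document}
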